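\documentclass[prd,amsmath,amssymb]{revtex4}

\begin{document}

\title{Schwinger Pair Production with Back Reaction at Finite Temperature in Scalar QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean-field equations of scalar QED in which a uniform electric field, with or without a parallel magnetic field, is screened by an initial thermal ensemble and by the pairs it creates. We solve them in the limit of small charge $q$ at fixed $qE_0/m^2$, uniformly for temperatures $T\ll m/q$. The density of pairs created before the field first reverses is $\sqrt{N_0^2+n_T^2}-n_T$ plus an explicit Bose-stimulated term, where $N_0$ is the yield at $T=0$ and $n_T$ is the thermal density. The thermal enhancement known for a prescribed field thus becomes a suppression. For a hot plasma we find the yield after any number of oscillations and show that the Markovian kinetic description fails from the fourth crossing of zero momentum. For a Sauter-type drive we find a critical temperature above which the pulse is completely screened.
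\end{abstract}

\maketitle

\section{Introduction}

A strong electric field creates charged pairs from the vacuum \cite{Sauter,Schwinger}. In a constant field each scalar mode of transverse mass $M$ acquires $e^{-\pi M^2/qE}$ pairs as its longitudinal kinetic momentum passes through zero \cite{Nikishov}. In compact stars and in nuclear collisions the field acts on a hot medium, so one needs to know how the yield depends on the temperature.

For a prescribed field the one-loop answer is known. Kim and Lee showed for a Sauter pulse that an initial Bose-Einstein distribution $f$ multiplies the number of pairs in each mode by $1+2f$, and concluded that temperature enhances pair production \cite{KimLee}. Related results cover other fields, fermions and the full counting statistics \cite{HL,GGT,KLY,Nishida}. A bath of photons gives a separate enhancement at higher loop order \cite{Gies,Brown,GR}. In all of these works the electric field is external. However, the particles that stimulate pair production also carry a current, and Ref.~\cite{KimLee} left the back reaction at finite temperature as an open problem.

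The mean-field equations for the back reaction were formulated by Cooper and Mottola \cite{CM}, and their numerical solutions show plasma oscillations \cite{KESCM,Tanji}. Analytic work has relied on rate equations with an assumed Schwinger source \cite{GM,RVX}. Kluger, Mottola and Eisenberg obtained a Markovian source with the Bose factor by discarding quantum phase correlations \cite{KME}. The closest work to ours is the numerical study of an electron plasma of given density and temperature by Brodin {\it et al.} \cite{Brodin}; see also Refs.~\cite{PV,AB}. They found that a denser plasma reduces the damping of the field by pair creation. We know of no formula for the temperature dependence of the yield that has been derived from the self-consistent field equations.

The main purpose of this paper is to derive such formulas at weak coupling, without assuming a kinetic equation or random phases. There are three results.
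\begin{enumerate}
\item Equation (\ref{main}) gives the yield at the first reversal of the field for all $T\ll m/q$. To leading order it never exceeds the yield at $T=0$, and its minimum is smaller by a factor of order $q^{1/2}\ln^{3/4}(1/q)$.
\item Equation (\ref{hot}) gives the yield at every later reversal when $m\,[\ln(1/q)/q]^{1/2}\ll T\ll m/q$. Successive crossings stay coherent, and in weak fields the growth rate contains half the Schwinger exponent.
\item A Sauter-type drive produces pairs at leading order below the temperature (\ref{Tc}), and none above it.
\end{enumerate}
The method rests on bounds for the Bogoliubov coefficients that involve only the total variation of the field. They can therefore be applied to the unknown self-consistent solution.

The paper is organized as follows. In Sec.~II we state the equations and estimate the modes and the current. In Sec.~III we obtain the three results for a pure electric field and then include a magnetic field.

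\section{Canonical Quantization with Back Reaction}

We use Heaviside-Lorentz units with $\hbar=c=k_B=1$ and write $F=qE$ and $A(t)=\int_0^tF\,dt'$. A mode with longitudinal canonical momentum $k$ and transverse mass $M=(m^2+{\bf k}_\perp^2)^{1/2}$ obeys
\begin{equation}
\ddot\varphi+\omega^2\varphi=0,\qquad \omega=\sqrt{p^2+M^2},\qquad p=k+A(t).
\end{equation}
Its velocity is $v=p/\omega$. Modes are summed with
\begin{equation}
d\mu=d\nu\,\frac{dk}{2\pi},\qquad d\nu=\frac{dM^2}{4\pi},\qquad m\le M\le\Lambda ,
\end{equation}
where $\Lambda$ is a gauge-invariant transverse cutoff.

At $t=0$ the bosons form a neutral thermal ensemble. Thus $\varphi=(2\omega)^{-1/2}$ and $\dot\varphi=-i\omega\varphi$ at $t=0$, and
\begin{equation}
f=\frac{1}{e^{\omega(0)/T}-1},\qquad n_T=\int d\mu\,f .
\end{equation}
The mean-field Maxwell equation is \cite{CM,KME}
\begin{equation}
F(t)=F_{\rm ext}(t)-q^2\int_0^t j\,dt',\qquad
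j=\int d\mu\,\bigl[2p\,(1+2f)|\varphi|^2-v\bigr]. \label{maxwell}
\end{equation}
The last term makes the $k$ integral symmetric in the kinetic momentum. A constant $F_{\rm ext}=F_0>0$ describes a field that is switched on at $t=0$ and then left to itself.

Let $\Theta=\int_0^t\omega\,dt'$ and define the Bogoliubov coefficients by
\[
\varphi=\frac{\alpha e^{-i\Theta}+\beta e^{i\Theta}}{\sqrt{2\omega}},\qquad
\dot\varphi=-i\sqrt{\frac{\omega}{2}}\,\bigl(\alpha e^{-i\Theta}-\beta e^{i\Theta}\bigr).
\]
Then $|\alpha|^2-|\beta|^2=1$, and
\begin{equation}
\dot\alpha=g\beta e^{2i\Theta},\qquad \dot\beta=g\alpha e^{-2i\Theta},\qquad
g=2\omega h,\qquad h=\frac{pF}{4\omega^3}.
\end{equation}
The quantities $n=|\beta|^2$ and $w=\alpha^*\beta e^{2i\Theta}$ satisfy
\begin{equation}
\dot n=2g\,{\rm Re}\,w,\qquad \dot w=2i\omega w+g(1+2n),\qquad |w|^2=n(1+n). \label{nw}
\end{equation}
The density of created pairs contains the thermal factor of Ref.~\cite{KimLee},
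\begin{equation}
N(t)=\int d\mu\,(1+2f)\,n ,
\end{equation}
and the current is
\begin{equation}
j=j_T(A)+2\int d\mu\,(1+2f)\,v\,(n+{\rm Re}\,w),\qquad j_T(A)=2\int d\mu\,fv. \label{current}
\end{equation}

We study these equations in the limit
\begin{equation}
q\to0,\qquad \Lambda/m\to\infty,\qquad T/\Lambda\to0,\qquad q\Lambda/m\to0, \label{limit}
\end{equation}
with $m$ and $F_0$ fixed. Such a cutoff exists whenever $qT/m\to0$, and the results do not depend on how it is chosen. We set $m=1$ in the estimates and write $\ell=\ln(1/q)$.

\subsection{Mode Estimates}

Let $V(t)=|F(0)|+\int_0^t|\dot F|\,dt'$, so that $|F|\le V$. The letter $C$ denotes constants that depend on an upper bound for $V$ but not on $q$, $T$ or $\Lambda$.

Fix a mode and a time interval, and let $d$ be the minimum of $\omega$ on that interval, attained at $p=p_*$. Then $\omega^2\ge d^2+(p-p_*)^2$, so $H=\int_{p_*}^p\omega^{-3}dp'$ obeys $|H|\le d^{-2}$. Integration by parts gives
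\begin{equation}
\int F^2\omega^{-3}dt=\int F\dot H\,dt\le 2V/d^2. \label{F2}
\end{equation}
We have
\begin{equation}
\dot h=\frac{p\dot F}{4\omega^3}+2\omega h_2,\qquad h_2=\frac{F^2(M^2-2p^2)}{8\omega^6},
\end{equation}
and therefore
\begin{equation}
\sup|h|+\int\bigl(|\dot h|+\omega h^2\bigr)dt\le C/d^2. \label{hbound}
\end{equation}

The boson number has no Pauli bound, so we first show that it stays bounded. The quantity $Q=(1+2n)\cosh2h-2\,{\rm Im}\,w\,\sinh2h$ lies between $e^{-2|h|}(1+2n)$ and $e^{2|h|}(1+2n)$. By Eq.~(\ref{nw}),
\[
\dot Q=4\omega\,(2h\cosh2h-\sinh2h)\,{\rm Re}\,w
+2\dot h\,\bigl[(1+2n)\sinh2h-2\,{\rm Im}\,w\,\cosh2h\bigr].
\]
Hence $|\dot Q|\le C(|\dot h|+\omega h^2)Q$, and Eq.~(\ref{hbound}) gives $n\le C$.

Next we integrate the identity
\begin{equation}
\dot\beta=\frac{d}{dt}\bigl(ih\alpha e^{-2i\Theta}\bigr)-i\dot h\,\alpha e^{-2i\Theta}-ihg\beta \label{parts}
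\end{equation}
and its analogue for $\dot\alpha$. If $(\alpha,\beta)=(1,0)$ at the start of the interval, we obtain
\begin{equation}
|\alpha-1|+|\beta|\le C/d^2 . \label{coarse}
\end{equation}
In other words, the transfer matrix across the interval is $1+O(d^{-2})$.

The current requires a sharper bound. By Eqs.~(\ref{hbound}) and (\ref{coarse}), the last term of Eq.~(\ref{parts}) contributes $O(d^{-4})$. In the term containing $2\omega h_2$ we integrate by parts once more. This also gives $O(d^{-4})$, by Eq.~(\ref{F2}) and the bounds
\[
|h_2|\le C/d^4,\qquad |\dot h_2|+|h_2g|\le C\bigl(|\dot F|\omega^{-4}+F^2\omega^{-5}\bigr).
\]
On $[0,t]$ we therefore have
\begin{equation}
n\le\frac{C}{d^4},\qquad
|w|\le C\Bigl[\frac1{\omega(0)^2}+\frac1{\omega(t)^2}+\int_0^t\frac{|\dot F|}{\omega^2}\,dt'+\frac1{d^4}\Bigr]. \label{fine}
\end{equation}

At fixed $\Lambda$ and on bounded time intervals, the same integration by parts applied to the difference of two solutions shows that $j$ is Lipschitz with respect to the norm $\int_0^t|\dot F|\,dt'$. Picard iteration thus gives a unique $C^1$ solution of Eq.~(\ref{maxwell}), which continues as long as $V$ is finite.

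\subsection{The Current and a Single Crossing}

Let $a=\max_{[0,t]}|A|$ and assume $a\le C/q$. For all modes $d\ge M$, and for $|k|>a$ we have $d^2\ge M^2+(|k|-a)^2$. We use $f\le T/\omega(0)$ and
\begin{equation}
\int\frac{d\nu}{M}\le C\Lambda,\qquad \int\frac{d\nu}{M^2}\le C\ell,\qquad \int\frac{d\nu}{M^3}\le C. \label{nu}
\end{equation}
Performing the $k$ integrals, we find
\begin{equation}
\int \frac{d\mu}{d^4}\le C(1+a),\qquad \int \frac{d\mu}{\omega^2}\le C\Lambda,\qquad
\int d\mu\,f\Bigl(\frac1{d^4}+\frac1{\omega^2}\Bigr)\le CT\ell , \label{sums}
\end{equation}
where $\omega$ may be taken at any time. For the last term we used $\omega(0)^{-1}\omega^{-2}\le\omega(0)^{-3}+\omega^{-3}$. Equations (\ref{fine}) and (\ref{sums}) give
\begin{equation}
N\le C(1+a+T\ell),\qquad |j-j_T(A)|\le C(a+\Lambda+T\ell). \label{pointwise}
\end{equation}

The interference term in the current is much smaller after time integration. Equation (\ref{nw}) gives $2v\,{\rm Re}\,w=(p/\omega^2)\,d({\rm Im}\,w)/dt$, so
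\[
2\int_0^t v\,{\rm Re}\,w\,dt'=\frac{p}{\omega^2}\,{\rm Im}\,w-\int_0^tF\,\frac{M^2-p^2}{\omega^4}\,{\rm Im}\,w\,dt'.
\]
We insert $|w|\le C/d^2$ and $f\le T$, and use $\int d\mu\,d^{-2}\omega^{-1}\le C\ell^2$ and $\int d\mu\,d^{-2}\omega^{-2}\le C$. The Maxwell equation becomes
\begin{equation}
F=F_{\rm ext}-q^2\int_0^t\Bigl[j_T(A)+2\int d\mu\,(1+2f)\,vn\Bigr]dt'
+O\bigl(q^2(1+T)(\ell^2+t)\bigr). \label{integrated}
\end{equation}

Finally, consider a sequence of fields with $V$ bounded and $\sup|\dot F|\to0$, and a sequence of modes with fixed $M$. Suppose that $p$ passes through zero at a time $t_c$, that $F(t_c)\to F_c\ne0$, and that $|p|\to\infty$ at both ends of the interval considered. Suppose also that, for each fixed $\lambda$, the condition $|p|<\lambda$ eventually holds only in one window around $t_c$.

In that window $p-F_c(t-t_c)\to0$ uniformly. Its transfer matrix, with $\Theta$ measured from $t_c$, therefore tends to that of the constant field $F_c$. Outside the window the transfer matrix is $1+O(\lambda^{-2})$ by Eq.~(\ref{coarse}). Letting $\lambda\to\infty$, we obtain the constant-field scattering matrix $S$. It depends only on $M$ and $|F_c|$, and \cite{Nikishov,Tanji}
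\begin{equation}
|S_{21}|^2=|S_{11}|^2-1=P,\qquad P=e^{-\pi M^2/|F_c|}. \label{cross}
\end{equation}
We write
\begin{equation}
\gamma(F)=\frac1{2\pi}\int d\nu\,e^{-\pi M^2/F}=\frac{F}{8\pi^3}e^{-\pi m^2/F},\qquad \Gamma(F)=F\gamma(F), \label{gamma}
\end{equation}
where the cutoff has been removed. Thus $\Gamma$ is the constant-field production rate.

\section{Pair Production at Finite Temperature}

The temperature sets the time scale $1/\delta$ on which the field is screened. We put
\[
s=\delta t,\qquad x=\delta A,\qquad J_q(x)=\frac{q^2}{\delta}\,j_T(x/\delta),
\]
and a prime on $F$ or on a limiting function denotes $d/ds$.

We need the behavior of $j_T$. It is odd, and $|j_T|\le2n_T$. Its derivative is $dj_T/dA=2\int d\mu\,fM^2/\omega^3$, which lies between $0$ and $CT^2$ for $T\ge1$. As $T\to\infty$ we have $n_T/T^3\to\zeta(3)/\pi^2$ and
\[
\frac{j_T(Ty)}{T^3}\to u(y)=2\int\frac{d^3k}{(2\pi)^3}\,\frac1{e^{|{\bf k}|}-1}\,\frac{k_z+y}{|{\bf k}+y\hat{\bf z}|}.
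\]
The convergence is locally uniform together with the first derivative. Indeed, modes with $M<\epsilon T$ contribute at most $C\epsilon T^2$ to $dj_T/dA$, and dominated convergence applies to the rest. Also $du/dy>0$, and $du/dy=1/9$ at $y=0$.

Every sequence obeying Eq.~(\ref{limit}) has a subsequence of one of the following types. In the table, $J$ is the limit of $J_q$ for $x\neq0$ and $\kappa=\lim q^2/\delta^2$.
\begin{center}
\begin{tabular}{lllll}
\hline
 & condition & $\delta$ & $J(x)$ & $\kappa$\\
\hline
(i) & $qn_T\to\rho<\infty$ & $q$ & $2\rho\,{\rm sgn}\,x$ & $1$\\
(ii) & $qn_T\to\infty$, $qT^2\to0$\quad & $q^2n_T$\quad & $2\,{\rm sgn}\,x$ & $0$\\
(iii)\quad & $qT^2\to\xi\in(0,\infty]$ & $qT/3$ & $3\xi\,u(3x/\xi)$\quad & $0$\\
\hline
\end{tabular}
\end{center}
For $\xi=\infty$ the last entry means $J(x)=x$. The sign functions arise because $\delta T\to0$ in cases (i) and (ii), so that the thermal particles move with $|v|\to1$.

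In every case $\delta\to0$, $\delta\ge q$ eventually, and
\begin{equation}
\frac{q^2}{\delta}\bigl[\Lambda+(1+T)\ell\bigr]\to0,\qquad q^2(1+T)\ell^2\to0 . \label{small}
\end{equation}
On a bounded interval of $s$ on which $V$ is bounded, Eq.~(\ref{pointwise}) therefore gives
\begin{equation}
|F'-F_{\rm ext}'+J_q(x)|\le C\kappa\max_{[0,s]}|x|+o(1). \label{scaled}
\end{equation}

\subsection{Pure Electric Field}

Let $F_{\rm ext}=F_0$, and let $t_*$ be the first zero of $F$.

{\it The limiting field.} Choose $V_1>F_0$ and $s_1>0$. Stop the solution at $s_1$, or earlier if $V$ reaches $V_1$. By Eq.~(\ref{scaled}), $F$ and $V$ are uniformly Lipschitz in $s$. Along a further subsequence the stopping times tend to some $s_2>0$, and $F\to\bar F$ and $x\to\bar x$ locally uniformly on $[0,s_2)$.

Suppose $\bar F>0$ on $[0,s]$, and consider the mode $k=K/\delta$. If $K\notin[-\bar x(s),0]$, then $d\to\infty$ and $n\to0$. If $-\bar x(s)<K<0$, the mode crosses $p=0$ once. Then $v\to1$, and $n$ tends to $P$ evaluated at the crossing. The bound $n\le C/d^4$ allows dominated convergence, so
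\begin{equation}
\lim\,\delta\int d\mu\,n=\lim\,\delta\int d\mu\,vn=Y(s),\qquad Y(s)=\int_0^s\Gamma(\bar F)\,ds'. \label{Y}
\end{equation}
By Eqs.~(\ref{sums}) and (\ref{small}), the term with $2fn$ and the error term drop out of Eq.~(\ref{integrated}). Hence
\begin{equation}
\bar F'=-J(\bar x)-2\kappa Y,\qquad Y'=\Gamma(\bar F),\qquad \bar x'=\bar F, \label{ode}
\end{equation}
with $\bar F(0)=F_0$ and $Y(0)=\bar x(0)=0$. This system has a unique solution with $\bar x>0$. The function $\bar F$ is decreasing and concave, and it vanishes at a finite $s_*$ with $\bar F'(s_*)<0$.

{\it Removal of the stopping rule.} For $s<\min(s_2,s_*)$, the crossing modes have $|w|\to\sqrt{P(1+P)}$. By Eqs.~(\ref{fine})--(\ref{sums}) and (\ref{small}), the modes with $M>M_1$ contribute at most $C/M_1^2+o(1)$ to $|F'+J_q(x)|$. Letting $M_1\to\infty$ after $q\to0$, we get
\[
\limsup|F'(s)|\le J(\bar x)+C_0\,\bar x ,
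\]
where $C_0$ depends only on $F_0$. By Fatou's lemma, $\limsup V(s)\le V_0$ with $V_0$ independent of $V_1$. Now take $V_1=V_0+1$ and $s_1>s_*$. Since $V$ is uniformly Lipschitz, $s_2>s_*$.

Between $s_*$ and $s_*+\epsilon$ the function $\bar x$ changes by $O(\epsilon^2)$. Only a range of $K$ of that length can undergo a further crossing, so the limit of the bracket in Eq.~(\ref{integrated}), multiplied by $q^2/\delta$, changes by $O(\epsilon^2)$. Thus $\bar F$ changes sign at $s_*$. It follows that $\delta t_*\to s_*$ and $\delta\int d\mu\,n(t_*)\to Y(s_*)$.

{\it Spontaneous pairs.} Define
\begin{equation}
N_0=\frac1q\Bigl[\int_0^{F_0}\Gamma(F)\,dF\Bigr]^{1/2}. \label{N0}
\end{equation}
In case (i), Eq.~(\ref{ode}) conserves $(\rho+Y)^2+\int_0^{\bar F}\Gamma\,dF$, so $Y(s_*)=(\rho^2+q^2N_0^2)^{1/2}-\rho$. In case (ii), $\bar F'=-2$, so $Y(s_*)/\delta=N_0^2/2n_T$. In both cases
\begin{equation}
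\int d\mu\,n(t_*)=[1+o(1)]\Bigl(\sqrt{N_0^2+n_T^2}-n_T\Bigr). \label{spont}
\end{equation}
In case (iii) both sides are $O(T)$, which will turn out to be negligible.

{\it Stimulated pairs.} Put
\begin{equation}
L=\max\Bigl\{0,\ \ln\min\Bigl(\frac Tm,\frac m{qT}\Bigr)\Bigr\}.
\end{equation}
If $T$ is bounded, then $\int d\mu\,2fn=O(\ell)$, which is negligible compared with $N_0$. So let $T\to\infty$, and set $k_1=\min(T,1/\delta)$. Then $L\to\infty$ and $\ln k_1=L+O(1)$.

Up to $t_*$ the potential increases from $0$ to $a=O(1/\delta)$. The bound $n\le C/d^4$ shows that the following modes contribute little to $\int d\mu\,2fn$.
\begin{itemize}
\item Those with $k\notin[-a,0]$ give $O(T)$.
\item Those with $|k|<L$ or $k_1/L<|k|\le a$ give $O(T\ln L)$.
\item The remaining ones with $M>M_1$ give $O(TL/M_1^2)$.
\end{itemize}
We are left with the window
\begin{equation}
L<|k|<k_1/L \label{window}
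\end{equation}
and $k<0$. There $2f=[1+o(1)]\,2T/|k|$. The crossing occurs at $s\to0$, where $F\to F_0$, so $n\to e^{-\pi M^2/F_0}$ uniformly in $k$. Integrating over $k$ and then letting $M_1\to\infty$ gives
\begin{equation}
\int d\mu\,2fn(t_*)=[1+o(1)]\,2\gamma(F_0)\,TL . \label{stim}
\end{equation}

We add Eqs.~(\ref{spont}) and (\ref{stim}). The resulting formula holds along all three types of subsequence, and hence in the whole limit (\ref{limit}):
\begin{equation}
\boxed{\;N(t_*)=[1+o(1)]\Bigl[\sqrt{N_0^2+n_T^2}-n_T+2\gamma(F_0)\,TL\Bigr].\;} \label{main}
\end{equation}
Here $N_0$ is the yield at $T=0$. Explicitly,
\[
N_0^2=\frac{F_0^3}{8\pi^3q^2}\int_1^\infty\frac{dy}{y^4}\,e^{-\pi m^2y/F_0}.
\]

The last term of Eq.~(\ref{main}) is what remains of the Bose enhancement. It is $o(1/q)$, whereas $N_0$ is of order $1/q$. Therefore $N(t_*)\le[1+o(1)]N_0$ at all the temperatures considered.

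The suppression sets in at $n_T\sim N_0$, that is, at $T\sim mq^{-1/3}$. Beyond this point the first term falls as $\pi^2N_0^2/[2\zeta(3)T^3]$, until stimulated production takes over. Near the minimum $L\simeq\ell/2$, and we find
\begin{equation}
T_{\rm min}\simeq\Bigl[\frac{3\pi^2N_0^2}{2\zeta(3)\gamma(F_0)\,\ell}\Bigr]^{1/4},\qquad
N_{\rm min}\simeq\frac43\,\gamma(F_0)\,\ell\,T_{\rm min}.
\end{equation}
Thus $N_{\rm min}/N_0$ is of order $q^{1/2}\ln^{3/4}(1/q)$.

\subsection{Oscillations of a Hot Plasma}

We keep $F_{\rm ext}=F_0$ and assume in addition that
\begin{equation}
\frac{qT^2}{m^2\,\ell}\to\infty . \label{hotcond}
\end{equation}
This is case (iii) with $\xi=\infty$, and $\delta=qT/3$ is the plasma frequency. Equation (\ref{scaled}) reads $F'=-J_q(x)+o(1)$. Since $J_q$ is uniformly Lipschitz, Gronwall's inequality bounds $V$ on any fixed interval of $s$, independently of the stopping level. Moreover $F\to F_0\cos s$ in $C^1$. The $r$-th zero $t_r$ of $F$ therefore satisfies $\delta t_r\to(r-\frac12)\pi$.

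{\it Periodicity.} To follow the quantum phases we need the potential to accuracy $o(\delta)$. Let $A_{\rm cl}$ solve $\ddot A_{\rm cl}=-q^2j_T(A_{\rm cl})$ with the same initial data. Since $j_T$ is odd and increasing,
\[
A_{\rm cl}(t+\tau_p)=-A_{\rm cl}(t)
\]
holds exactly, with $\delta\tau_p\to\pi$. By Eqs.~(\ref{pointwise}) and (\ref{integrated}), $F=F_0-q^2\int_0^tj_T(A)\,dt'+O(\eta)$, where
\[
\eta=\frac{q^2}{\delta}\Bigl(\frac1\delta+T\ell\Bigr)+q^2T\ell^2,\qquad
\frac{\eta}{\delta^2}\le C\Bigl[\frac1{(qT^2)^2}+\frac{\ell}{qT^2}+\frac{\ell^2}{T}\Bigr]\to0 .
\]
Gronwall's inequality in the variable $s$ gives $A-A_{\rm cl}=O(\eta/\delta)=o(\delta)$. Over a time $O(1/\delta)$, every phase $\int\omega\,dt$ can thus be computed from $A_{\rm cl}$ with error $o(1)$.

As before, only the window (\ref{window}) contributes at order $TL$, but now both signs of $k$ occur. By the time $t_r$, a mode with $k<0$ has crossed $p=0$ exactly $r$ times, and a mode with $k>0$ has crossed $r-1$ times. At each crossing $|F|\to F_0$. Between crossings the mode accumulates the phase $\theta_+(k)$ if $p>0$ and $\theta_-(k)$ if $p<0$. These two phases are the same in every period.

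Up to diagonal phases, the matrix $S$ equals
\[
R=\begin{pmatrix}\sqrt{1+P}&\sqrt P\\ \sqrt P&\sqrt{1+P}\end{pmatrix},\qquad P=e^{-\pi M^2/F_0}.
\]
After $r$ crossings we therefore have $n=n_r(\theta,\theta')+o(1)$, where
\begin{equation}
n_r(\theta,\theta')=\Bigl|\bigl(R\,e^{-i\theta\sigma_3}R\,e^{-i\theta'\sigma_3}R\,e^{-i\theta\sigma_3}\cdots R\bigr)_{21}\Bigr|^2 . \label{product}
\end{equation}
There are $r$ factors $R$. The alternating angles $\theta$ and $\theta'$ are $\theta_+$ and $\theta_-$, in some order, shifted by a constant that depends only on $M$ and $F_0$.

{\it Equidistribution.} Equation (\ref{product}) is a trigonometric polynomial in $\theta_\pm$. We show that every nonconstant term averages out under the weight $dk/|k|$.

Write $\theta_\pm=\theta_\pm^0+\chi_\pm$, where $\theta^0_\pm=\int|p|\,dt$ over the excursion. The derivative $d\chi_\pm/dk$ consists of $\int(v-{\rm sgn}\,p)\,dt$ and two bounded endpoint terms. It is $O(1)$, because $|v-{\rm sgn}\,p|\le\min(1,M^2/p^2)$ and $|F|\ge F_0/2$ wherever $|p|\le F_0/4\delta$.

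Let $t_k\simeq k/F_0$ be the solution of $A_{\rm cl}(t_k)=k$ nearest to zero. The two excursions last $\tau_p\pm2t_k$, so $d\theta^0_\pm/dk=\pm\tau_p+2t_k$. For integers $(l_+,l_-)\ne(0,0)$, the phase $\psi=l_+\theta_+^0+l_-\theta_-^0$ satisfies
\[
\frac{d\psi}{dk}=(l_+-l_-)\tau_p+2(l_++l_-)\,t_k .
\]
This is monotone in $k$. In the window $t_k=o(\tau_p)$, so its modulus is at least $|k|/C$. One integration by parts on each half of the window now gives
\[
\int\frac{dk}{|k|}\,e^{i(l_+\theta_++l_-\theta_-)}=O(1/L).
\]

Let $\bar n_r$ be the average of Eq.~(\ref{product}) over uniform $\theta$ and $\theta'$, with $\bar n_0=0$. We have shown that, for every fixed $r$,
\begin{equation}
\boxed{\;N(t_r)=[1+o(1)]\,\frac T\pi\,\ln\frac{m}{qT}\int d\nu\,\bigl(\bar n_r+\bar n_{r-1}\bigr).\;} \label{hot}
\end{equation}

{\it Comparison with kinetic theory.} In the Markov approximation \cite{KME} the crossings are incoherent, and each multiplies $1+2n$ by $1+2P$. To compare, set $X=1+2n$ and $\sigma=\sqrt{P(1+P)}$. The matrix $R$ acts as
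\[
X\to(1+2P)X+2\sigma(w+w^*),\qquad w\to\sigma X+(1+P)w+Pw^*,
\]
and a phase factor acts as $w\to e^{2i\theta}w$.

For $r\le3$ each angle occurs at most once, so $1+2\bar n_r=(1+2P)^r$. For $r=4$ the first and third angles coincide. The chain $X\to w\to X\to w^*\to X$ and its conjugate then survive the average, each with weight $4\sigma^4$. Hence
\begin{equation}
1+2\bar n_4=(1+2P)^4+8P^2(1+P)^2 .
\end{equation}
The Markovian description is thus wrong at leading order from the fourth crossing. This happens although the plasma period is arbitrarily long compared with the time needed to create a pair.

The discrepancy grows exponentially. Write $\sqrt P=\sinh\varrho$, so that $\|R\|=e^\varrho$ and $n_r\le\sinh^2r\varrho$. If $|\theta|,|\theta'|\le\epsilon/r$, the product in Eq.~(\ref{product}) differs from $R^r$ by at most $(e^\epsilon-1)e^{r\varrho}$. For small $\epsilon$ this gives $\bar n_r\ge c\,e^{2r\varrho}/r^2$, with $c>0$ locally uniform in $P>0$. The smallest transverse mass dominates the integral in Eq.~(\ref{hot}), and
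\begin{equation}
\lim_{r\to\infty}\frac1r\ln\Bigl[\lim_{q\to0}\frac{N(t_r)}{TL}\Bigr]=2\,{\rm arsinh}\,e^{-\pi m^2/2F_0}. \label{growth}
\end{equation}
The Markovian value is $\ln(1+2e^{-\pi m^2/F_0})$. In a weak field, Eq.~(\ref{growth}) therefore contains half the Schwinger exponent.

Resonances of this kind are well known for prescribed periodic fields \cite{NN,MF,AD}, and products of crossing matrices are standard in preheating \cite{KLS}. The new point is that a hot plasma supplies the required periodicity self-consistently, to the accuracy of the quantum phase.

\subsection{Sauter-Type Drive}

Now let $F_{\rm ext}(t)=D(qt)$, with a fixed $C^2$ function $D$ such that $D(0)=0$. We take case (i) with $\rho>0$. The stopping argument and Eq.~(\ref{scaled}) show that any limit satisfies
\[
\bar F'=D'-\Xi-\Pi,\qquad |\Xi|\le2\rho,\qquad |\Pi(s)|\le C\max_{[0,s]}|\bar x| .
\]
Here $\Xi$ is the weak limit of $J_q(x)$, and it equals $2\rho\,{\rm sgn}\,\bar x$ wherever $\bar x\ne0$.

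Suppose first that $|D'|<2\rho$ on a closed interval starting at $s=0$. The function
\[
{\cal H}=\tfrac12\bar F^2+2\rho|\bar x|-D'\bar x
\]
is then at least $\frac12\bar F^2+\epsilon|\bar x|$ for some $\epsilon>0$. Since $\bar F=0$ almost everywhere on the set $\bar x=0$, we have ${\cal H}'=-\bar F\Pi-D''\bar x$ almost everywhere. Therefore $|{\cal H}'|\le C\max_{[0,s]}{\cal H}$, and ${\cal H}(0)=0$ forces ${\cal H}\equiv0$.

Equation (\ref{scaled}) now gives $\limsup|F'|\le|D'|+2\rho$, which removes the stopping rule. By Eq.~(\ref{pointwise}),
\begin{equation}
F\to0,\qquad qN\to0 \label{screened}
\end{equation}
uniformly on the interval.

Suppose instead that $|D'|<2\rho$ for $s<s_0$, while $D'(s_0)=2\rho$ and $D''(s_0)>0$. Then $\bar F=\bar x=0$ up to $s_0$. Just after $s_0$ we have $\bar x=O((s-s_0)^2)$, so
\[
\bar F'\ge D'-2\rho-C(s-s_0)^2>0 .
\]
From this point the argument of Sec.~III\,A applies, with $F_0$ in the bound $C_0$ replaced by the maximum of $\bar F$. Until $\bar F$ returns to zero it gives
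\begin{equation}
\bar F'=D'-2\rho-2Y,\qquad Y'=\Gamma(\bar F),\qquad qN\to Y>0, \label{slip}
\end{equation}
with $\bar F(s_0)=Y(s_0)=0$.

We apply this to the pulse $E_0\,{\rm sech}^2[(t-t_0)/\tau]$, with its value at $t=0$ subtracted and with $qE_0$, $q\tau$ and $qt_0$ fixed. We take $t_0/\tau$ large enough that the steepest point lies at $t>0$ and $D'(0)<2\rho$. The largest slope of the pulse is $4E_0/(3\sqrt3\,\tau)$, and the two cases are separated where it equals $2qn_T$. This defines
\begin{equation}
\boxed{\;T_c=\Bigl[\frac{2\pi^2E_0}{3\sqrt3\,\zeta(3)\,q\tau}\Bigr]^{1/3}.\;} \label{Tc}
\end{equation}
For fixed $T/T_c>1$, Eq.~(\ref{screened}) holds on every bounded interval of $t/\tau$. For fixed $T/T_c<1$, the field penetrates and creates pairs with density of order $1/q$ according to Eq.~(\ref{slip}). Without back reaction, Eq.~(\ref{Y}) would give a density of order $1/q$ on both sides of $T_c$.

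The mechanism is the one called charge starvation in plasma physics. The ensemble cancels the drive as long as the current required is below its maximum $2qn_T$.

\subsection{Electric and Magnetic Fields}

A constant magnetic field parallel to the electric field replaces the transverse momenta by Landau levels. With $qB>0$ fixed,
\[
M^2=m^2+(2l+1)qB,\qquad \int d\nu\to\frac{qB}{2\pi}\sum_{l\ge0,\ M\le\Lambda}.
\]
The derivations used the measure $d\nu$ only through Eq.~(\ref{nu}), the bound $\int_{M<M_1}d\nu\le CM_1^2$, and the limits of $n_T$ and $j_T$ as $T\to\infty$. The bounds hold for the sum as well. The limits are unchanged, because the level spacing becomes negligible compared with $T^2$.

Equations (\ref{main}), (\ref{hot}) and (\ref{slip}) therefore remain valid, with Eq.~(\ref{gamma}) replaced by
\begin{equation}
\gamma(F)=\frac{qB}{8\pi^2}\,\frac{e^{-\pi m^2/F}}{\sinh(\pi qB/F)} .
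\end{equation}
The magnetic field lowers $\gamma$ and $N_0$, so the suppression sets in at a lower temperature. In Eq.~(\ref{growth}), $m^2$ becomes $m^2+qB$. The critical temperature (\ref{Tc}) does not depend on $B$.

\section{Conclusion}

We have solved the finite-temperature back-reaction problem of mean-field scalar QED at weak coupling. The factor $1+2f$ still multiplies the number of pairs in each mode, but it does not determine how the yield depends on temperature. The thermal current shortens the life of the field before stimulated production becomes important, and the yield at the first reversal is given by Eq.~(\ref{main}). At higher temperatures the same current makes the field periodic enough for successive crossings to interfere, which leads to Eq.~(\ref{hot}). An external pulse is completely screened above $T_c$.

These statements are asymptotic in $q$ at fixed $qE_0/m^2$. We have not estimated their accuracy at the physical value of the charge, and the terms containing $L$ hold only to leading logarithmic order. The cutoff is removed subject to $\Lambda\ll m/q$. Collisions, the quartic self-interaction and thermal photons lie outside the mean-field equations.

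We have also not treated the later oscillations when Eq.~(\ref{hotcond}) fails. There the created pairs shift the phases from one period to the next, and it would be interesting to determine how coherence is lost as the temperature is lowered.

\end{document}
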